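# Kernel Learning from Copies of Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many copies of unknown quantum states are needed to learn with the kernel $\operatorname{tr}(\rho\sigma)$. Each example is a labeled state, pure or mixed and of any dimension. The goal is to come within $\varepsilon$ of the risk of the best observable of Frobenius norm at most $B$, under a convex Lipschitz loss. Writing $\kappa=(B/\varepsilon)^2$, we show that $O(\kappa^2)$ copies in total suffice to compute the coefficients of a kernel predictor, and that $O(\kappa^2+m\kappa)$ suffice to make predictions for $m$ new states. In the worst case both bounds are optimal up to absolute constants, among all adaptive strategies with quantum memory. The training bound is optimal even when all the states are diagonal. In contrast, methods that estimate kernel entries one at a time need order $\kappa^3$ measurements to train and order $m\kappa^2$ to predict. Our learner jointly compresses $N$ copies to local dimension $O(\sqrt N)$ and then runs gradient descent on classical shadows. The compressed systems are no longer independent, but we prove that the moment identities of independent systems survive up to an exponentially small error.

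## 1 Introduction

Kernel methods are among the best understood ways of learning with a quantum computer. The data are represented by quantum states, the similarity of two states is measured by $\operatorname{tr}(\rho\sigma)$, and a predictor is fitted by convex optimization. Classical theory tells us how many examples this takes. A quantum example, however, is disturbed when it is measured, so it must be prepared many times. The true cost of learning is the total number of these preparations. This leads to the question studied here: "How many copies of the states does a kernel learner need?"

Existing analyses fix a way of estimating individual kernel entries and then track how the estimation error propagates. We allow every measurement that quantum mechanics permits and find the optimal cost up to constants. To our knowledge, this is the first such characterization. For classification with margin $\gamma$ at a small fixed error rate, the answer is $\Theta(\gamma^{-4})$ copies, whereas training entry by entry requires $\Theta(\gamma^{-6})$ measurements.

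### 1.1 Quantum kernel methods

Quantum kernel classifiers were proposed in [1, 2], and Liu, Arunachalam and Temme [3] proved that they can give a speedup over classical learners even in the presence of measurement noise. Gentinetta et al. [4] improved the training cost for $n$ examples from $O(n^6/\varepsilon^2)$ to $O(n^{4.67}/\varepsilon^2)$ circuit evaluations. Under a convergence assumption, they also obtained $O(\min\{n^2/\varepsilon^6,\varepsilon^{-10}\})$ for a stochastic gradient method. In these bounds $\varepsilon$ is the distance to the noiseless decision function, so the exponents are not directly comparable with ours.

More recent work allocates measurements to kernel entries adaptively [5, 6]. For a trained model with coefficient vector $a$, Gil-Fuster et al. [7] show that one prediction can be computed from $O(\|a\|_1^2/\varepsilon^2)$ samples, and they also study coherent access to the preparation circuits. Combining their sampling estimator with gradient descent gives a cost of $O(\kappa^3+m\kappa^2)$ in our setting (see Remark 1). This is the best dimension-free bound that we know how to extract from earlier work. We improve both terms by a factor of $\kappa$.

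### 1.2 Copy complexity and joint measurements

Banchi et al. [8] formulated the training and testing copy complexities of supervised quantum learning, and our model is theirs, with adaptive requests allowed. Optimal joint measurements have been studied for learning to distinguish two unknown states [9, 10] and for estimating a single overlap [11]. For a single overlap, pairwise interference already has the optimal worst-case order of $\varepsilon^{-2}$ copies [12, 13]. The polynomial gain that we find therefore comes from treating many kernel entries together.

### 1.3 Classical shadows and dimension reduction

A randomized measurement turns a copy of a state into a noisy but unbiased classical estimate, called a classical shadow [14], which can be reused at will. Its noise grows with the dimension $d$. This is unavoidable: if two states are measured separately, estimating their overlap takes $\Omega(\sqrt d)$ copies [12]. Nor can one first shrink the states one at a time, since Harrow, Montanaro and Short [15] showed that there is no quantum Johnson–Lindenstrauss lemma for the Frobenius norm.

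The work closest to our method is that of Lowe and Tan [16]. They give a channel that reduces the dimension of many copies of several states simultaneously, while preserving all properties that are invariant under isometries. This replaces the dimension by the total rank of the states. We use the same kind of reduction, but with no assumption on the ranks.

### 1.4 Challenges

Gradient descent needs about $\kappa$ examples. Estimating the prediction on one of them takes about $\kappa$ copies, even if the current observable is known exactly. A budget of $\kappa^2$ thus leaves only a constant factor to spare. Yet the observable is a combination of earlier states, all unknown, and each of these must take part in about $\kappa$ later predictions.

We will see that classical shadows meet this budget when the dimension is $O(\kappa)$. We will also see that $N$ copies can be compressed to local dimension $D=O(\sqrt N)$ with almost no loss of unitarily invariant information, whatever their ranks. With $N$ of order $\kappa^2$, these two facts match exactly.

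The difficulty is that the compressed systems need not behave like independent copies of any $D$-dimensional states. For example, every state on $\mathbb C^D$ satisfies $\operatorname{tr}\rho^2\ge 1/D$. After compressing copies of a maximally mixed state, however, a swap test still reports a purity close to $1/d$. So an inequality proved in dimension $D$ may be false after compression. We show that *identities* do carry over, and we design the learner so that its error bound is an identity with some nonnegative terms left out.

### 1.5 Applications

Our results apply in several settings.

- **Quantum data.** The states may come from a sensor or a many-body experiment that can be repeated but not reversed. They may be highly mixed.
- **Quantum feature maps.** The states may be prepared from classical inputs by a circuit [1, 2]. Our learner only runs this circuit forward, and all runs can be made in parallel.
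- **Polynomial kernels.** Replacing $\rho$ by $\rho^{\otimes p}$ gives the same upper bounds for the kernel $(\operatorname{tr}\rho\sigma)^p$, with $p$ times as many copies.

### 1.6 Notation

A state is a density matrix on $\mathbb C^d$, with $d$ finite. For Hermitian matrices we write $\langle A,A'\rangle=\operatorname{tr}(AA')$ and $\|A\|_F^2=\langle A,A\rangle$, so that $\|\rho\|_F\le1$ for every state. The operator norm is $\|\cdot\|$. We write $[n]=\{1,\dots,n\}$, denote the symmetric group by $\mathfrak S_N$, and set $\operatorname{sign}(0)=1$. The symbols $C$, $C_1$, $C_2$ and $c$ denote positive absolute constants, and $C$ and $c$ may change from line to line.

### 1.7 Organization of the paper

Section 2 sets up the problem. Section 3 describes the learner and states the upper and lower bounds, and Section 4 discusses what remains open. All proofs are in the appendix.

## 2 The kernel learning problem

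### 2.1 Access model

Examples $(\rho_1,y_1),(\rho_2,y_2),\dots$ are drawn independently from an unknown distribution. The learner may draw any finite number of them, and it sees their labels for free. It has access to the states only by requesting copies. Each request names an example, chosen classically and possibly adaptively. Between requests the learner may apply any quantum operation to everything it holds. Its *cost* is the worst-case total number of copies requested.

We consider two tasks.

- In **training**, the learner outputs real coefficients $a_j$, which define the observable $\widehat A=\sum_j a_j\rho_j$.
- In **prediction**, it may also request copies of $m$ further independent examples whose labels are hidden. It outputs a real number for each of them. A prediction procedure need not compute coefficients at all, and its cost includes any training that it does.

For comparison we also consider *entrywise* learners. Each request of such a learner, called a shot, names two examples $i,j$. It returns one bit with mean $(1+\langle\rho_i,\rho_j\rangle)/2$, as in the swap test, or with mean $\langle\rho_i,\rho_j\rangle$, as in the circuit used in [1, 3, 4].

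### 2.2 Losses and observables

Let $\ell(u,y)$ be convex and 1-Lipschitz in $u$, with $\mathbb E|\ell(0,y)|<\infty$. The risk of an observable $A$ is
$$L(A)=\mathbb E\,\ell(\langle A,\rho\rangle,y).$$
We compete with the ball of radius $B$ in the feature space of the kernel, so our benchmark is
$$L_B=\min_{\|M\|_F\le B}L(M).$$
No relation between states and labels is assumed. Two losses are of particular interest.

**Example 1** (Regression). The labels are real and $\ell(u,y)=|u-y|$.

**Example 2** (Support vector machines). The labels are $\pm1$ and $\ell(u,y)=\max\{0,1-yu\}$. This loss dominates the classification error. If some $M_0$ with $\|M_0\|_F\le1$ has $y\langle M_0,\rho\rangle\ge\gamma$ almost surely, then $L_{1/\gamma}=0$.

## 3 Main results

We first construct a measurement that evaluates an adaptively growing kernel expansion. We then use it for training and prediction, and finally show that its cost cannot be reduced.

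### 3.1 The measurement

Fix integers $k\ge n\ge2$ and a number $b>0$. An *update rule* is a sequence of Borel functions $f_t:\mathbb R^t\to[-b,b]$, $t\in[n]$. Given states $\rho_1,\dots,\rho_n$ and numbers $v_1,\dots,v_n$, it defines
$$c_t=f_t(v_1,\dots,v_t),\qquad S_t=\sum_{j<t}c_j\rho_j .$$
We want to produce the $v_t$ in such a way that $v_t\approx\langle S_t,\rho_t\rangle$. Take $3k+1$ copies of each state, and put $N=n(3k+1)$ and $D=12k$.

**Compression.** Schur–Weyl duality gives a decomposition
$$(\mathbb C^d)^{\otimes N}=\bigoplus_\mu P_\mu\otimes Q_\mu^d .$$
Here $\mu$ ranges over Young diagrams with $N$ boxes and at most $d$ rows, and $P_\mu$ and $Q^d_\mu$ are irreducible representations of $\mathfrak S_N$ and $U(d)$. Measure $\mu$. If it has more than $D$ rows, declare *failure* and output $v_1=\dots=v_n=0$. Otherwise discard $Q_\mu^d$ and replace it by the maximally mixed state on $Q_\mu^D$. This leaves $N$ registers of dimension $D$, of which $3k+1$ belong to each example.

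**Shadows.** Measuring a register with the POVM $D\,uu^*\,du$, where $du$ is the uniform probability measure on unit vectors of $\mathbb C^D$, yields the *shadow* $(D+1)uu^*-I$. For $t=1,\dots,n$, set
$$W_t=\sum_{j<t}c_jX_j,\qquad W_t'=\sum_{j<t}c_jX_j',$$
and use the registers of example $t$ as follows.

1. Measure the observable $W_t$ on $k$ registers. Let $v_t$ be the mean outcome, and compute $c_t$.
2. Measure the observable $W_t-2W_t'$ on one register, with outcome $\omega_t$.
3. Split the remaining registers into two groups of $k$. Let $X_t$ and $X_t'$ be the mean shadows of the two groups.

The quantities $X_t'$ and $\omega_t$ are never used to compute the output. They are there to turn the error bound into an identity.

### 3.2 Evaluation of kernel expansions

**Theorem 1.** *For every update rule, every $d$, and all states $\rho_1,\dots,\rho_n$ on $\mathbb C^d$, the measurement of Section 3.1 has the following properties for each $t\in[n]$.*

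*(a) The error satisfies*
$$\mathbb E\big(v_t-\langle S_t,\rho_t\rangle\big)^2\le\frac{C_1}{k}\Big(\mathbb E\|S_t\|_F^2+nb^2\Big).\tag{1}$$

*(b) The law of $(v_1,\dots,v_{t-1})$ is within total variation distance $e^{-12k}$ of a law determined by $k$ and $(\rho_j,f_j)_{j<t}$.*

**Remark 1** (Comparison with swap tests). One can estimate $\langle S_t,\rho_t\rangle$ by choosing $j$ with probability proportional to $|c_j|$ and applying a swap test to $\rho_j$ and $\rho_t$; compare [7]. After rescaling, this is unbiased with variance at most $(nb)^2$. Averaging $nk$ shots gives (1). Thus swap tests spend $nk$ shots on each evaluation, where Theorem 1 spends $O(k)$ copies.

### 3.3 Training and prediction

Our learner is kernel gradient descent with shrinkage [17], run on the values supplied by Theorem 1.

**Theorem 2.** *Let $B>0$ and let $T\ge2$ be an integer. There is a learner with the following guarantees, for every dimension and every distribution of examples.*

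*(a) From $3T+1$ copies of each of $T$ examples, it outputs coefficients such that*
$$\mathbb E\,L(\widehat A)\le L_B+\frac{C_2B}{\sqrt T}.$$

*(b) Given $m$ new examples with hidden labels $y_1',\dots,y_m'$, it uses at most $13(T^2+mT)$ further copies and outputs $\widehat y_1,\dots,\widehat y_m$ such that*
$$\mathbb E\,\ell(\widehat y_i,y_i')\le L_B+\frac{C_2B}{\sqrt T}\qquad\text{for all }i\in[m].$$

*In particular, for $0<\varepsilon\le B$ and $\kappa=(B/\varepsilon)^2$, excess risk $\varepsilon$ costs $O(\kappa^2)$ copies for training and $O(\kappa^2+m\kappa)$ copies for prediction.*

**Remark 2** (Cost per prediction). Once $m\ge\kappa$, each prediction costs $O(\kappa)$ copies, counting those spent on training. The proof of Theorem 3 shows that this order is necessary even for a learner that is told the distribution in advance.

### 3.4 Could fewer copies suffice?

Our lower bounds hold for a particularly simple class of problems. Say that a distribution has *exact margin* $\gamma$ if its labels are $\pm1$ and there is an observable $M_0$ with
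$$\|M_0\|_F\le1,\qquad\langle M_0,\rho\rangle=\gamma y\quad\text{almost surely}.$$
A training procedure *succeeds at margin* $\gamma$ if, for every such distribution on $\mathbb C^d$, a fresh example has $\mathbb P(\operatorname{sign}\langle\widehat A,\rho\rangle\ne y)\le1/20$. A prediction procedure succeeds if, for every such distribution, the expected fraction of its $m$ outputs with the wrong sign is at most $1/20$.

#### 3.4.1 Arbitrary measurements

**Theorem 3.** *Let $0<\gamma\le1/16$, $d\ge\gamma^{-4}+3$ and $m\ge1$.*

*(a) Every training procedure that succeeds at margin $\gamma$ uses at least $c\gamma^{-4}$ copies. This remains true if it need only succeed when all states are diagonal in a known basis.*

*(b) Every prediction procedure that succeeds at margin $\gamma$ uses at least $c(\gamma^{-4}+m\gamma^{-2})$ copies.*

Theorem 2, applied to Example 2 with $B=1/\gamma$ and $\varepsilon=1/20$, matches both bounds.

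Theorem 3 also shows that the joint dependence on $B$ and $\varepsilon$ in Theorem 2 is optimal. Suppose that $B/\varepsilon\ge320$. Put $\gamma=20\varepsilon/B$, multiply the labels by $B\gamma$, and use the loss of Example 1. Then $L_B=0$, and a wrong sign incurs a loss of at least $20\varepsilon$. So excess risk $\varepsilon$ implies success at margin $\gamma$. The worst-case costs of training and prediction are therefore
$$\Theta(\kappa^2)\qquad\text{and}\qquad\Theta(\kappa^2+m\kappa).$$

A copy of a diagonal state is just a sample from a probability distribution, and such a sample can be reused indefinitely. Part (a) thus has the following meaning.

> *In the worst case, training on quantum states costs only a constant factor more than training on classical distributions.*

#### 3.4.2 Entrywise measurements

**Theorem 4.** *Let $\gamma$, $d$ and $m$ be as in Theorem 3. An entrywise learner that succeeds at margin $\gamma$ needs at least $c\gamma^{-6}$ shots for training and at least $cm\gamma^{-4}$ shots for prediction.*

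Using the estimator of Remark 1 in the proof of Theorem 2 gives $O(\kappa^3)$ shots for training and $O(\kappa^2)$ more for each prediction. By Theorem 4, no adaptive allocation of shots improves these worst-case rates. Joint measurements improve both by a factor of $\kappa$.

## 4 Discussion

We have found the worst-case copy complexity of learning with the kernel $\operatorname{tr}(\rho\sigma)$, with no logarithmic gap and no assumption on dimension or rank. The price of the improvement is a quantum memory that holds all $O(\kappa^2)$ copies for one joint operation. It would be useful to know how the cost varies with the size of this memory.

Two other questions remain. For separable data, our bounds are sharp in the margin at a fixed error rate, but we have not determined their dependence on a vanishing error rate. Also, the lower bounds concern copies and shots. They do not restrict a learner that can run the preparation circuits and their inverses coherently.

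## Appendix A Proofs of the main results

We prove Theorem 1 first and derive Theorem 2 from it. The lower bounds are independent of both.

We use the following standard form of Schur–Weyl duality [18]. The group algebra $\mathbb C[\mathfrak S_N]$ is the $C^*$-algebra $\bigoplus_\mu\operatorname{End}(P_\mu)$. Its action $R_d$ on $(\mathbb C^d)^{\otimes N}$ by permuting factors is a $*$-homomorphism. The kernel of $R_d$ consists of the blocks with more than $d$ rows, and its image consists of all operators commuting with every $U^{\otimes N}$. Let $\Pi_N$ be the central projection onto the blocks with at most $D$ rows.

Call a POVM $\mathsf M$ on $(\mathbb C^D)^{\otimes N}$ *invariant* if its elements commute with every $U^{\otimes N}$. For such a POVM, with outcome $z$, and a bounded real measurable function $g$, there is a unique $h(g)\in\Pi_N\mathbb C[\mathfrak S_N]$ with $R_D(h(g))=\int g\,d\mathsf M$. Since $R_D$ is injective on $\Pi_N\mathbb C[\mathfrak S_N]$, the map $h$ is positive, $h(1)=\Pi_N$, and $\|h(g)\|\le\|g\|_\infty$.

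Suppose that we compress a state $\tau$ on $(\mathbb C^d)^{\otimes N}$ and then apply $\mathsf M$. Let $\mathcal G$ be the event that compression does not fail. Since $h(g)$ acts only on the factors $P_\mu$, which compression preserves,
$$\mathbb E\big[g(z)\mathbf 1_{\mathcal G}\big]=\operatorname{tr}\big[R_d(h(g))\,\tau\big].\tag{2}$$

### A.1 Proof of Theorem 1

A *trace monomial* is a product of traces of words in $\rho_1,\dots,\rho_n$, such as $\operatorname{tr}(\rho_1\rho_2\rho_3)\operatorname{tr}(\rho_1\rho_4)$. The empty product is allowed. A trace monomial makes sense in every dimension. The main step is the following lemma.

**Lemma 1.** *Let $N=nr$ and $D^2\ge25n(r+2)$, and let $\mathsf M$ be an invariant POVM on $(\mathbb C^D)^{\otimes N}$. Consider a finite sum*
$$F=\sum_s g_s(z)\,p_s(\rho_1,\dots,\rho_n),$$
*where the $g_s$ are bounded real measurable functions and the $p_s$ are trace monomials of degree at most two in each state. Suppose that $\mathbb EF=0$ whenever $\mathsf M$ is applied directly to $\bigotimes_j\rho_j^{\otimes r}$, for states $\rho_j$ on $\mathbb C^D$.*

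*Then for states of any dimension, compression followed by $\mathsf M$ satisfies*
$$\mathbb P(\mathcal G^c)\le e^{-D},\qquad\big|\mathbb E[F\mathbf 1_{\mathcal G}]\big|\le e^{-D}\sum_s\|g_s\|_\infty.$$

We postpone its proof and first deduce the theorem.

Let $\mathsf M$ be the shadow stage of Section 3.1, keeping only the outcome $z=(v_t,\omega_t)_{t\le n}$. Conjugating its input by $U^{\otimes N}$ conjugates all the shadows by $U$ and leaves the law of $z$ unchanged. So $\mathsf M$ is invariant. With $r=3k+1$ we have $n(r+2)\le\frac92k^2$, so the condition on $D=12k$ holds.

**An identity in dimension $D$.** Suppose for now that $\mathsf M$ is applied directly to independent copies of states on $\mathbb C^D$. Fix $t$, and abbreviate $\rho_t,S_t,W_t,W_t',v_t,\omega_t$ to $\rho,S,W,W',v,\omega$.

Let $Y$ be a single shadow of $\rho_j$. The formula
$$\int(uu^*)^{\otimes q}\,du=\frac{\sum_{\pi\in\mathfrak S_q}R_D(\pi)}{D(D+1)\cdots(D+q-1)},$$
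for $q=2,3$, gives the usual shadow moments [14]. Namely, $\mathbb EY=\rho_j$, and the variance of $\langle Y,\rho\rangle$ is
$$V_j:=\frac{D+1}{D+2}\Big(1+\operatorname{tr}\rho^2+2\operatorname{tr}\rho_j\rho+2\operatorname{tr}\rho_j\rho^2\Big)-\big(1+\operatorname{tr}\rho_j\rho\big)^2.$$
Since $Y^2=(D-1)Y+DI$, the quantity $\mathbb E\operatorname{tr}\rho(Y-\rho_j)^2$ equals
$$U_j:=(D-1)\operatorname{tr}\rho\rho_j+D-\operatorname{tr}\rho\rho_j^2 .$$

The coefficient $c_j$ is fixed before $X_j$ and $X_j'$ are drawn. Hence $W-S$ and $W-W'$ are sums of martingale differences, and
$$\mathbb E\langle W-S,\rho\rangle^2=\frac1k\sum_{j<t}\mathbb E[c_j^2]\,V_j,\qquad\mathbb E\operatorname{tr}\rho(W-W')^2=\frac2k\sum_{j<t}\mathbb E[c_j^2]\,U_j.\tag{3}$$
The $X_j'$ are independent of the entire sequence of coefficients, so
$$\mathbb E\operatorname{tr}\rho W'^2=\mathbb E\operatorname{tr}\rho S^2+\frac1k\sum_{j<t}\mathbb E[c_j^2]\,U_j .$$
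Now $W^2+(W-2W')^2=2(W-W')^2+2W'^2$, and $\mathbb E\omega^2=\mathbb E\operatorname{tr}\rho(W-2W')^2$. Therefore
$$\mathbb E\operatorname{tr}\rho W^2+\mathbb E\omega^2=2\,\mathbb E\operatorname{tr}\rho S^2+\frac6k\sum_{j<t}\mathbb E[c_j^2]\,U_j.\tag{4}$$

Given the earlier rounds, $v$ has mean $\langle W,\rho\rangle$ and variance $\Delta/k$, where $\Delta=\operatorname{tr}\rho W^2-\langle W,\rho\rangle^2$. Thus
$$\mathbb E(v-\langle S,\rho\rangle)^2=\mathbb E\langle W-S,\rho\rangle^2+\frac{\mathbb E\Delta}{k},\qquad\mathbb Ev^2=\mathbb E\operatorname{tr}\rho W^2-(k-1)\frac{\mathbb E\Delta}{k}.$$
Eliminating $\mathbb E\Delta$ and substituting (3) and (4), we obtain $\mathbb EF=0$, where
$$F=(v-\langle S,\rho\rangle)^2+\frac{v^2+\omega^2}{k-1}-\frac{2\operatorname{tr}\rho S^2}{k-1}-\frac1k\sum_{j<t}c_j^2\Big(V_j+\frac{6U_j}{k-1}\Big).\tag{5}$$

**Proof of (a).** Expanding $S=\sum_{j<t}c_j\rho_j$ puts $F$ in the form required by Lemma 1. Every shadow has operator norm $D$, so we may restrict the outcome space to $|v|\le nbD$ and $|\omega|\le3nbD$. It follows that
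$$\sum_s\|g_s\|_\infty\le C(nbD)^2\le Cb^2k^4.$$

Now let the states have any dimension, and keep the displayed formulas as the definitions of $V_j$ and $U_j$. Lemma 1 gives $\mathbb E[F\mathbf 1_{\mathcal G}]\le Cb^2k^4e^{-12k}$. In every dimension,
$$V_j\le\operatorname{tr}\rho^2+2\operatorname{tr}\rho_j\rho^2\le3,\qquad U_j\le2D=24k,\qquad\operatorname{tr}\rho S^2\le\|S\|_F^2 .$$
Dropping the nonnegative term $(v^2+\omega^2)/(k-1)$ from (5) yields
$$\mathbb E\big[(v-\langle S,\rho\rangle)^2\mathbf 1_{\mathcal G}\big]\le\frac4k\,\mathbb E\|S\|_F^2+\frac{291\,nb^2}{k}+Cb^2k^4e^{-12k}.$$
On failure, $v=0$ and $|\langle S,\rho\rangle|\le nb$, which contributes at most $n^2b^2e^{-12k}$. Both exponential terms are at most $Cb^2/k$. This proves (1).

**Proof of (b).** The first $t-1$ rounds form an invariant POVM on the first $N_0=(t-1)r$ registers. Let $h_0$ be the associated map into $\mathbb C[\mathfrak S_{N_0}]\subset\mathbb C[\mathfrak S_N]$. If $g$ depends only on $v_1,\dots,v_{t-1}$, then $h(g)$ and $h_0(g)\Pi_N$ have the same image under $R_D$, so they are equal. For $g\ge0$, centrality of $\Pi_N$ then gives $h(g)\le h_0(g)$.

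The functional $g\mapsto\operatorname{tr}[R_d(h_0(g))\bigotimes_{j<t}\rho_j^{\otimes r}]$ defines a measure of mass at most one. Complete it to a probability law by adding mass at the origin. This law depends only on $k$ and $(\rho_j,f_j)_{j<t}$. By (2), both it and the actual law dominate the measure
$$E\mapsto\mathbb P\big((v_1,\dots,v_{t-1})\in E,\ \mathcal G\big),$$
whose mass is at least $1-e^{-D}$. Their total variation distance is therefore at most $e^{-D}$. ∎

It remains to prove Lemma 1. For copies of a single state, it is known that the measured diagram typically has $O(\sqrt N)$ rows, and this is used for shadow tomography in [19]. We need a tail bound for arbitrary product states.

**Lemma 2.** *If $\tau=\tau_1\otimes\dots\otimes\tau_N$ is a product of states on $\mathbb C^d$ and $D^2\ge25N$, then $\operatorname{tr}[R_d(1-\Pi_N)\tau]\le e^{-D}$.*

*Proof.* Put $q=D+1$. We may assume that $q\le N$, since otherwise $\Pi_N=1$. For $I\subset[N]$ of size $q$, let
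$$\Lambda_I=\frac1{q!}\sum_{\pi\in\mathfrak S_I}\operatorname{sgn}(\pi)\,\pi$$
be the antisymmetrizing projection. The sum $\sum_I\Lambda_I$ is positive and central, so it acts on each $P_\mu$ as a nonnegative scalar.

Suppose that $\mu$ has at least $q$ rows. By the branching rule, the restriction of $P_\mu$ to $\mathfrak S_q$ contains the sign representation. So $\Lambda_{[q]}$ fixes a unit vector of $P_\mu$, and the scalar is at least one. Hence $1-\Pi_N\le\sum_I\Lambda_I$.

For a product of pure states, $\operatorname{tr}[R_d(\Lambda_I)\tau]$ is $1/q!$ times the Gram determinant of $q$ unit vectors. This is at most $1/q!$ by Hadamard's inequality, and the bound extends to mixed states by linearity. Thus
$$\operatorname{tr}[R_d(1-\Pi_N)\tau]\le\binom Nq\frac1{q!}\le\Big(\frac{e^2N}{q^2}\Big)^q\le\Big(\frac{e^2}{25}\Big)^q\le e^{-D}.\qquad∎$$

*Proof of Lemma 1.* The bound on $\mathbb P(\mathcal G^c)$ is Lemma 2.

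For the second bound, add two extra registers for each state, so that there are $N'=n(r+2)$ in all. For each $s$ there is a permutation $\pi_s$ of the extra registers such that, in every dimension,
$$p_s(\rho_1,\dots,\rho_n)=\operatorname{tr}\Big[R_d(\pi_s)\bigotimes_j\rho_j^{\otimes2}\Big].$$
It has one cycle for each trace and fixes the unused registers.

Let $H\in\mathbb C[\mathfrak S_{N'}]$ be the average of the conjugates of $\sum_sh(g_s)\pi_s$ under the subgroup $(\mathfrak S_{r+2})^n$ that permutes registers of the same state. Then $\|H\|\le\sum_s\|g_s\|_\infty$. The state $\tau'=\bigotimes_j\rho_j^{\otimes(r+2)}$ is invariant under this subgroup, so (2) gives
$$\mathbb E[F\mathbf 1_{\mathcal G}]=\operatorname{tr}[R_d(H)\tau'].\tag{6}$$
In the same way, the hypothesis says that $\operatorname{tr}[R_D(H)\tau']=0$ for all choices of states on $\mathbb C^D$.

By polarization, the operators $\rho^{\otimes(r+2)}$, with $\rho$ a state on $\mathbb C^D$, span all operators that commute with $\mathfrak S_{r+2}$. Their tensor products therefore span all operators that commute with $(\mathfrak S_{r+2})^n$. One such operator is $R_D(H)^*$. It follows that $\operatorname{tr}[R_D(H)R_D(H)^*]=0$, so $R_D(H)=0$.

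Consequently $H=(1-\Pi_{N'})H(1-\Pi_{N'})$. By (6) and Lemma 2, in any dimension,
$$\big|\mathbb E[F\mathbf 1_{\mathcal G}]\big|\le\|H\|\operatorname{tr}\big[R_d(1-\Pi_{N'})\tau'\big]\le e^{-D}\sum_s\|g_s\|_\infty.\qquad∎$$

### A.2 Proof of Theorem 2

We follow the usual analysis of online gradient descent [17, 20], keeping track of the evaluation error. The use of separate noisy observations to evaluate a gradient and to update the iterate also appears in classical learning from noisy data [21].

**Training.** Set
$$\eta=\frac B{\sqrt T},\qquad\theta=1-\frac1T,\qquad\lambda=\frac1{\eta T},$$
and note that $\lambda B^2=\eta$. Draw $T$ examples and apply Theorem 1 with $n=k=T$ and the update rule
$$c_t=-\eta\,\theta^{-t}g_t,$$
where $g_t\in[-1,1]$ is the right derivative of $\ell(\cdot,y_t)$ at $\tilde u_t=\theta^{t-1}v_t$. Since $\theta^{-T}\le4$, we may take $b=4\eta$.

The observables $A_t=\theta^{t-1}S_t$ satisfy
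$$A_1=0,\qquad A_{t+1}=\theta A_t-\eta g_t\rho_t=A_t-\eta G_t,\qquad\text{where }G_t=\lambda A_t+g_t\rho_t.$$
The learner outputs the coefficients $a_j$ of $\widehat A=\frac1T\sum_{t\le T}A_t$. It can compute them from the $g_j$, and they satisfy $|a_j|\le\eta$.

Fix $M$ with $\|M\|_F\le B$ and $L(M)=L_B$. We have $\|A_t\|_F\le\eta T$, and hence $\|G_t\|_F\le2$. Expanding $\|A_{t+1}-M\|_F^2$ and summing over $t$ gives
$$\frac1T\sum_t\langle G_t,A_t-M\rangle\le\frac{B^2}{2\eta T}+2\eta=\frac52\eta.$$
Put $u_t=\langle A_t,\rho_t\rangle$. Convexity and the Lipschitz property give
$$\ell(u_t,y_t)-\ell(\langle M,\rho_t\rangle,y_t)\le g_t\langle\rho_t,A_t-M\rangle+2|\tilde u_t-u_t|.$$
Also $\langle A_t,A_t-M\rangle\ge\frac12(\|A_t\|_F^2-B^2)$. Combining these three inequalities,
$$\frac1T\sum_t\Big(\ell(u_t,y_t)-\ell(\langle M,\rho_t\rangle,y_t)+\frac\lambda2\|A_t\|_F^2\Big)\le3\eta+\frac2T\sum_t|\tilde u_t-u_t|.\tag{7}$$

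Apply Theorem 1(a) conditionally on the examples. Using $2\sqrt{xx'}\le x+x'$ and $1/(\lambda T)=\eta$, we get
$$2\,\mathbb E|\tilde u_t-u_t|\le2\sqrt{\frac{C_1}T\big(\mathbb E\|A_t\|_F^2+16B^2\big)}\le\frac\lambda4\,\mathbb E\|A_t\|_F^2+4(1+C_1)\eta.\tag{8}$$

Next, $\ell(u_t,y_t)-\ell(0,y_t)$ and $L(A_t)-L(0)$ are functions of the examples and of $v_1,\dots,v_{t-1}$. Both are bounded in absolute value by $\eta T$. If the conditional law of $v_1,\dots,v_{t-1}$ is replaced by the law in Theorem 1(b), then $A_t$ becomes independent of $(\rho_t,y_t)$, and the two functions have the same mean. Under the actual law we therefore have
$$\big|\mathbb E\,\ell(u_t,y_t)-\mathbb E\,L(A_t)\big|\le4\eta Te^{-12T}\le\eta.\tag{9}$$

Take expectations in (7), insert (8) and (9), and use convexity. The result is
$$\mathbb E\Big[L(\widehat A)+\frac\lambda4\|\widehat A\|_F^2\Big]\le L_B+C\eta,\tag{10}$$
which proves (a).

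**Prediction.** Divide the new examples into $\lceil m/T\rceil$ batches of size at most $T$. For each batch, apply Theorem 1 with $k=2T$ to fresh copies of the $T$ training states followed by the states of the batch. Use the constant update rule that assigns $a_j$ to training state $j$ and $0$ to each new state. The total cost is at most
$$\lceil m/T\rceil\cdot2T(6T+1)\le13(T^2+mT).$$

At each new state $\rho_i'$ the expansion $S_t$ equals $\widehat A$. Let $\widehat y_i$ be the corresponding output. Here $b=\eta$ and $nb^2\le2B^2$, so the calculation in (8) gives
$$\mathbb E\big|\widehat y_i-\langle\widehat A,\rho_i'\rangle\big|\le\frac\lambda4\,\mathbb E\|\widehat A\|_F^2+C\eta.$$
The new examples are independent of $\widehat A$. Part (b) now follows from (10) and the Lipschitz property. ∎

### A.3 Lower bounds

Each lower bound reduces learning to guessing hidden signs, as in Assouad's method. We first bound the chance of guessing one sign by adaptive requests, and then construct the hard distributions.

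#### A.3.1 A testing lemma

Let $\mathrm F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$ be the fidelity, where $\|\cdot\|_1$ is the trace norm. It is additive over direct sums, multiplicative over tensor products, and nondecreasing under channels. Moreover $\frac12\|\sigma-\sigma'\|_1\le\sqrt{1-\mathrm F(\sigma,\sigma')^2}$ for states [22].

**Lemma 3.** *Consider two equally likely scenarios, in which a learner starts with the same information and makes a bounded number of adaptive requests to a finite set of sources. Each source emits independent copies of a state that may depend on the scenario. Suppose that the two states of each source in a set $I$ have fidelity at least $1-\nu$, where $0<\nu\le1$, and that all other sources are the same in both scenarios. If $Q$ is the number of requests to $I$, then the learner guesses the scenario incorrectly with probability at least*
$$\tfrac14-8\nu\,\mathbb EQ .$$

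*Proof.* Let $q=\lfloor1/(8\nu)\rfloor$. Modify the learner so that it stops and guesses arbitrarily instead of making a $(q+1)$st request to $I$. Pad it with unused requests so that it makes exactly $q$. This changes its error probability by at most
$$\mathbb P(Q>q)\le\frac{\mathbb EQ}{q+1}\le8\nu\,\mathbb EQ.$$

Everything between two requests to $I$ is a channel that does not depend on the scenario. A request to $I$ maps a state $\bigoplus_{i\in I}\zeta_i$, where $i$ records the chosen source, to $\bigoplus_{i\in I}\zeta_i\otimes\sigma_i$, where $\sigma_i$ is the emitted state. This multiplies the fidelity between the two scenarios by at least $1-\nu$.

The final states thus have fidelity at least $(1-\nu)^q$, and trace distance at most $\sqrt{2q\nu}\le\frac12$. So the modified learner errs with probability at least $\frac14$. ∎

#### A.3.2 Proof of Theorem 3

Let $N$ be the cost of the procedure.

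**Training.** Put $\beta=4\gamma\le\frac14$ and $J=\lceil\beta^{-2}\rceil$. For $i\in[J]$ and $|s|\le2$, define the diagonal state
$$\sigma_{i,s}=\tfrac12|i\rangle\langle i|\ \oplus\ \tfrac14\operatorname{diag}(1+s\beta,\,1-s\beta)$$
on $\mathbb C^J\oplus\mathbb C^2$. Then
$$\langle\sigma_{i,s},\sigma_{i',s'}\rangle=\tfrac14\mathbf 1_{i=i'}+\tfrac18(1+ss'\beta^2).\tag{11}$$

For $\xi\in\{\pm1\}^J$, generate an example by drawing a type $i\in[J]$ and a label $y\in\{\pm1\}$, independently and uniformly, and taking the state $\sigma_{i,y+\xi_i}$. The observable
$$M_0=\Big(-\frac\beta2\sum_i\xi_i|i\rangle\langle i|\Big)\oplus\frac12\operatorname{diag}(1,-1)$$
satisfies $\|M_0\|_F^2=(\beta^2J+2)/4\le1$ and $\langle M_0,\sigma_{i,y+\xi_i}\rangle=\beta y/4$. So this distribution has exact margin $\gamma$.

Choose $\xi$ uniformly at random, and reveal the type of every example to the learner. The types and labels are independent of $\xi$. By (11), the value $\langle\widehat A,\sigma_{i,0}\rangle$ depends only on the coefficients and the types. The learner can therefore compute the guess
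$$\widehat\xi_i=-\operatorname{sign}\langle\widehat A,\sigma_{i,0}\rangle.$$
The state $\sigma_{i,0}$ occurs with probability $1/(2J)$, and its label is $-\xi_i$. Hence success implies
$$\frac1J\sum_i\mathbb P(\widehat\xi_i\ne\xi_i)\le\frac1{10}.\tag{12}$$

Condition on the types, the labels, and all coordinates of $\xi$ other than $\xi_i$. Flipping $\xi_i$ affects only examples of type $i$, and exchanges the states $\sigma_{i,0}$ and $\sigma_{i,2y}$. Their fidelity is
$$\tfrac12+\tfrac14\big(\sqrt{1+2\beta}+\sqrt{1-2\beta}\big)\ge1-\beta^2.$$
The numbers of requests to the different types sum to at most $N$. Applying Lemma 3 and averaging, we find that the left side of (12) is at least $\frac14-8\beta^2N/J$. Thus $N\ge cJ\beta^{-2}\ge c\gamma^{-4}$, which proves (a).

**The cost of each prediction.** Take $y$ uniform and $\rho=\sigma_{1,y}$. This distribution has exact margin $\gamma$, with $M_0=0\oplus\frac12\operatorname{diag}(1,-1)$. The two states have fidelity
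$$\tfrac12+\tfrac12\sqrt{1-\beta^2}\ge1-\beta^2.$$
Apply Lemma 3 to each hidden label, conditionally on all the other labels. The average error is at least $\frac14-8\beta^2N/m$. Hence $N\ge cm\gamma^{-2}$.

**The cost of the first prediction.** Now let $J=\lceil\gamma^{-4}\rceil$ and $\phi=\arcsin(\sqrt2\,\gamma)$. Let $(w,e_1,\dots,e_J)$ be a uniformly random orthonormal basis of $\mathbb R^{J+1}$, and let $e_0$ be a further unit vector orthogonal to this space. An example has an independent uniform type $i\in[J]$ and label $y$, and its state is the pure state with vector
$$\psi_{i,y}=\frac{e_0+y\sin\phi\;w+\cos\phi\;e_i}{\sqrt2}.$$
For every basis, this distribution has exact margin $\gamma$, with $M_0=(e_0w^*+we_0^*)/\sqrt2$.

Fix one of the $m$ new examples, and condition on its type $i$. The type of any other example can be drawn at the moment when a copy of it is first requested. At most $N$ such draws are made. Thus, changing the error probability by at most $N/J$, we may assume that all other types are uniform on $[J]\setminus\{i\}$.

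Pair each basis with the one obtained by replacing $w$ and $e_i$ by
$$w'=\cos2\phi\;w-\sin2\phi\;e_i,\qquad e_i'=\sin2\phi\;w+\cos2\phi\;e_i .$$
The new basis is also uniformly distributed. We may therefore generate the experiment by choosing between two equally likely scenarios: the original basis with hidden label $+1$, and the new basis with hidden label $-1$.

Condition on the original basis, all types, and all other labels. Since
$$-\sin\phi\;w'+\cos\phi\;e_i'=\sin\phi\;w+\cos\phi\;e_i,$$
the chosen example has the same state in both scenarios. For every other example, the two state vectors have inner product
$$\tfrac12\big(1+\sin^2\phi\cos2\phi+\cos^2\phi\big)=1-\sin^4\phi=1-4\gamma^4.$$
By Lemma 3, the error probability on the chosen example is at least
$$\tfrac14-32\gamma^4N-N/J\ge\tfrac14-33\gamma^4N.$$
This holds for each of the $m$ examples, so success requires $N\ge c\gamma^{-4}$. Together with the preceding bound, this proves (b). All three constructions have dimension at most $\gamma^{-4}+3$. ∎

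#### A.3.3 Proof of Theorem 4

We reuse the two diagonal constructions of Section A.3.2. A source is now a pair of examples together with a choice of test, and it emits one bit.

By (11), every kernel entry lies in $[\frac3{32},\frac{13}{32}]$. So for either test, the mean $p$ of the bit satisfies $p(1-p)\ge\frac1{16}$. Flipping one sign $\xi_i$ in the first construction, or one hidden label in the second, changes $ss'$ by at most $4$. It therefore changes $p$ to some $p'$ with $|p-p'|\le\beta^2/2$. The fidelity of the two bits satisfies
$$1-\mathrm F=\tfrac12\Big[(\sqrt p-\sqrt{p'})^2+(\sqrt{1-p}-\sqrt{1-p'})^2\Big]\le\frac{(p-p')^2}{2p(1-p)}\le2\beta^4 .$$

Each shot involves at most two types and at most two new examples. For training, Lemma 3 now bounds the left side of (12) from below by $\frac14-32\beta^4N/J$, where $J=\lceil\beta^{-2}\rceil$. This gives $N\ge c\gamma^{-6}$. For prediction, it bounds the average error from below by $\frac14-32\beta^4N/m$. This gives $N\ge cm\gamma^{-4}$. ∎

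## References

[1] V. Havlíček, A. D. Córcoles, K. Temme, A. W. Harrow, A. Kandala, J. M. Chow, and J. M. Gambetta. Supervised learning with quantum-enhanced feature spaces. *Nature* 567, 2019.

[2] M. Schuld and N. Killoran. Quantum machine learning in feature Hilbert spaces. *Physical Review Letters* 122, 2019.

[3] Y. Liu, S. Arunachalam, and K. Temme. A rigorous and robust quantum speed-up in supervised machine learning. *Nature Physics* 17, 2021.

[4] G. Gentinetta, A. Thomsen, D. Sutter, and S. Woerner. The complexity of quantum support vector machines. *Quantum* 8, 2024. arXiv:2203.00031.

[5] J. Xu, C. Li, D. Zeng, J. Paisley, and Q. Zhao. AQKA: Active quantum kernel acquisition under a shot budget. arXiv:2605.14672.

[6] A. Miroszewski. Adaptive measurement allocation for learning kernelized SVMs under noisy observations. arXiv:2605.22275.

[7] E. Gil-Fuster, S. Shin, S. Jerbi, J. Eisert, and M. J. Kramer. Optimal algorithmic complexity of inference in quantum kernel methods. arXiv:2604.15214.

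[8] L. Banchi, J. L. Pereira, S. T. Jose, and O. Simeone. Statistical complexity of quantum learning. arXiv:2309.11617.

[9] M. Guţă and W. Kotłowski. Quantum learning: optimal classification of qubit states. arXiv:1004.2468.

[10] M. Fanizza, A. Mari, and V. Giovannetti. Optimal universal learning machines for quantum state discrimination. arXiv:1805.03477.

[11] M. Fanizza, M. Rosati, M. Skotiniotis, J. Calsamiglia, and V. Giovannetti. Beyond the swap test: optimal estimation of quantum state overlap. arXiv:1906.10639.

[12] A. Anshu, Z. Landau, and Y. Liu. Distributed quantum inner product estimation. *STOC*, 2022. arXiv:2111.03273.

[13] Z. Li et al. Machine learning of quantum data using optimal similarity measurements. arXiv:2602.23501.

[14] H.-Y. Huang, R. Kueng, and J. Preskill. Predicting many properties of a quantum system from very few measurements. *Nature Physics* 16, 2020.

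[15] A. W. Harrow, A. Montanaro, and A. J. Short. Limitations on quantum dimensionality reduction. arXiv:1012.2262.

[16] A. Lowe and X. Tan. Random dimension reduction and learning symmetric properties of quantum states. arXiv:2606.23592.

[17] J. Kivinen, A. J. Smola, and R. C. Williamson. Online learning with kernels. *IEEE Transactions on Signal Processing* 52, 2004.

[18] R. Goodman and N. R. Wallach. *Symmetry, Representations, and Invariants.* Springer, 2009.

[19] A. Pelecanos, J. Spilecki, and J. Wright. The debiased Keyl's algorithm: a new unbiased estimator for full state tomography. Preprint, 2025.

[20] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.

[21] N. Cesa-Bianchi, S. Shalev-Shwartz, and O. Shamir. Online learning of noisy data. *IEEE Transactions on Information Theory* 57, 2011.

[22] J. Watrous. *The Theory of Quantum Information.* Cambridge University Press, 2018.
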